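# Survival and Vanishing of the Spectral Weight of the Spin Polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quasiparticle weight $Z$ of one hole coupled linearly to the spin waves of a square-lattice antiferromagnet, without further approximation and in the thermodynamic limit. For every $J/t>0$ there is a normalizable ground state at a band minimum, with $Z\ge1-1.83\,(t/J)^2$. Thus $Z$ is finite for $J/t\ge1.36$. For sufficiently small but nonzero $J/t$, however, we prove that $Z=0$ at every momentum, contrary to the intermediate-coupling theory and the self-consistent Born approximation. The cause is a selection rule: the ground state has energy $\simeq-t^2/2J$ and spin $|S^z|\simeq t^2/4J^2$.

---

A hole in a two-dimensional antiferromagnet cannot hop without disturbing the spins. The standard description of the resulting spin polaron is the Hamiltonian of Schmitt-Rink, Varma and Ruckenstein [1] and of Kane, Lee and Read [2]. In the rest frame of the hole [3], at total momentum $k$ and in units of $2J$, it reads

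$$H(k)=H_J+H_t,\qquad H_J=\int\nu_q\,b_q^\dagger b_q,\qquad H_t=\alpha\int\big[b_q^\dagger M_q(k-P)+{\rm h.c.}\big].\tag{1}$$

Here $\int$ is the Brillouin-zone average, $\alpha=2t/J$, $P=\int q\,b_q^\dagger b_q$, and

$$\gamma_q=\tfrac12(\cos q_x+\cos q_y),\qquad \nu_q=\sqrt{1-\gamma_q^2},\qquad M_q(p)=u_q\gamma_{p-q}+v_q\gamma_p,$$

$$u_q=\sqrt{(1+\nu_q)/2\nu_q},\qquad v_q=-{\rm sgn}(\gamma_q)\sqrt{(1-\nu_q)/2\nu_q}.$$

Let $E(k)$ be the bottom of the spectrum. The weight $Z(k)$ is the squared norm of the projection of the magnon vacuum $|0\rangle$ on the eigenspace at $E(k)$. It is zero if $E(k)$ is not an eigenvalue.

Whether $Z$ survives the thermodynamic limit has long been disputed [4,5]. For the $t$-$J$ model, numerical work [6–8] and a $1/S$ expansion [9] support a finite weight. For Eq. (1), the self-consistent Born approximation (SCBA) gives $Z>0$ for all $J>0$ [2,10,11], and diagrammatic Monte Carlo has been used to go beyond it [12]. Yang [13], using Barentzen's intermediate-coupling theory [14], also found a finite weight. It agrees with the SCBA for $J/t\gtrsim1.6$, and he attributed the disagreement at smaller $J$ to the infrared behavior. These results are all approximate or numerical, and we know of no proof for Eq. (1) in either direction.

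In this report we prove three statements. Put $g=\alpha/4=t/2J$, let $N$ be the magnon number, and define

$$A=\tfrac12\Big(\int\nu^{-1}-\int\nu+1-\frac2\pi\Big)\simeq0.4573 .$$

**(i)** For every $J/t>0$, there is a minimum $k_*$ of $E(k)$ at which $H(k_*)$ has a normalizable ground state, with $\langle N\rangle\le A\alpha^2$. Hence

$$Z(k_*)\ge1-A\alpha^2,\tag{2}$$

which is positive for $J/t\ge1.36$.

**(ii)** For $J/t\ge4$ and every $k$, $\;Z(k)\ge1-A\alpha^2/(1-2.1\alpha^2)^2>0.49$.

**(iii)** There is a finite $g_0$ such that, for $g\ge g_0$ and every $k$,

$$E(k)=-g^2+O(1),\qquad Z(k)=0.\tag{3}$$

On the ground-state space, all eigenvalues of $|S^z|$ equal $g^2+O(g\sqrt{\ln g})$. On $L\times L$ lattices, the weight of the lowest state with $|S^z|=\frac12$ also tends to zero as $L\to\infty$.

Numerical work places the minimum at $(\pm\frac\pi2,\pm\frac\pi2)$ [6,10]. We neither use nor prove this.

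We begin with the real-space form of the model. Below, $|x|$ is the lattice distance from the origin, $y\sim x$ denotes neighbors, $Q=(\pi,\pi)$ and $\eta_x=e^{iQx}$. We write $\langle f,\beta\rangle=\int\bar f\beta$, $b(f)=\int\bar f_qb_q$, $b_i=\int e^{iqi}b_q$ and $n_i=b_i^\dagger b_i$. The Schwarz inequality gives

$$\|b(f)\phi\|^2\le\langle\phi,H_J\phi\rangle\int|f|^2/\nu .\tag{4}$$

This applies to $b_i$, since $\int\nu^{-1}$ is finite.

A state $\phi$ of momentum $k$ has amplitude $\psi_x=e^{i(k-P)x}\phi$ for the hole to be at $x$. In these terms

$$H_t\phi=g\sum_{y\sim0}D_{0y}\psi_y,\qquad D_{xy}=a_x+a_y^\dagger=b^\dagger(d_{xy})+b(d_{yx}),\tag{5}$$

where $a_q=u_qb_q+v_qb_{-q}^\dagger$ and $d_{xy}=v_qe^{-iqx}+u_qe^{-iqy}$. From $u^2+v^2=1/\nu$ and $2uv=-\gamma/\nu$ one finds

$$\sum_{y\sim x}|d_{xy}|^2=4\nu_q,\qquad M_q(p)^2\le\nu_q.\tag{6}$$

Thus $H_t$ is bounded relative to $(H_J+1)^{1/2}$. It follows that $H(k)$ is self-adjoint on the domain of $H_J$, that states with finitely many magnons form a core, and that $E(k)$ is continuous. Conjugation by $(-1)^N$ shows $E(k+Q)=E(k)$.

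Let $\Lambda=\sum_i\eta_in_i$. A unit translation reverses $\Lambda$, and $D_{0y}$ lowers it by one. So $H_t$ sends $\Lambda$ to $-\Lambda-1$, while $H_J$ conserves it. Hence

$$|S^z|=|\Lambda+\tfrac12|\tag{7}$$

commutes with $H(k)$. The bare hole has $|S^z|=\frac12$.

For (i) and (ii) we need three integrals of the vertex. With $\gamma^-_q=\frac12(\cos q_x-\cos q_y)$, write $M_q(p)=\sum_{a=1}^4c_a(p)m_a(q)$, where

$$c(p)=\Big(\gamma_p,\ \gamma_p^-,\ \frac{\sin p_x}{\sqrt2},\ \frac{\sin p_y}{\sqrt2}\Big),\qquad m(q)=u_q\,c(q)+(v_q,0,0,0).$$

We have $c(p)\cdot c(p')=\gamma_{p-p'}$, so $c$ is a unit vector. The $m_a$ are orthogonal by lattice symmetry. Therefore

$$\int M_q(p)^2/\nu_q^n\le I_n\equiv\max_a\int m_a^2/\nu^n .\tag{8}$$

To evaluate $I_n$, note that

$$m_1^2=\tfrac12\nu(1-\nu),\qquad m_3^2+m_4^2=2u^2|\nabla\gamma|^2,\qquad m_2^2+m_3^2+m_4^2=u^2\nu^2.$$

We use the spin-wave constants $\int\nu^{-1}=1.3932$ and $\int\nu=0.8421$ [15]. Integration by parts, with $\nabla^2\gamma=-\gamma$, gives $\int|\nabla\gamma|^2/\nu^3=\int\gamma^2/\nu$. The random-walk integral $\int(1-\cos2q_x)/(1-\gamma)=4-8/\pi$ [16] gives $\int|\nabla\gamma|^2/\nu^2=1-2/\pi$.

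The four integrals for $n=2$ are then $0.197$, $0.282$, $A$ and $A$. For $n=0$, the value $\int|\nabla\gamma|^2=\frac14$ and the Schwarz inequality give $\frac14\le\int m_3^2<0.28$, whence $\int m_2^2<0.3$. Also $m_1^2\le\frac18$. Thus

$$I_2=A,\qquad I_0<0.3,\qquad I_1\le\sqrt{I_0I_2}<0.371.\tag{9}$$

We now use the pull-through and compactness method of Refs. [17,18]. If $\phi$ is a normalized ground state of $H(k)$, commuting $b_q$ through the Hamiltonian gives, for almost every $q$,

$$[H(k-q)+\nu_q-E(k)]\,b_q\phi=-\alpha M_q(k-P)\phi.\tag{10}$$

Suppose that for some $\theta>0$

$$E(k-q)+\nu_q-E(k)\ge\theta\nu_q\quad\text{for all }q.\tag{11}$$

Then Eqs. (6), (8) and (10) imply

$$\|b_q\phi\|^2\le\frac{\alpha^2}{\theta^2\nu_q},\qquad 1-Z(k)\le\langle N\rangle\le\frac{A\alpha^2}{\theta^2}.\tag{12}$$

At a band minimum Eq. (11) holds with $\theta=1$. To prove (i), it remains to show that a ground state exists.

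Take an $L\times L$ lattice with $L$ even, omitting the modes $0$ and $Q$. Regard its wave functions as constant on momentum cells. Its Hamiltonian $H_L(k)$ is defined for all real $k$ and has discrete spectrum. Let $\phi_L$ be a ground state at a minimum $k_L$ of $E_L$.

The first bound in Eq. (12) holds for $\phi_L$. It bounds $\langle N\rangle$ uniformly in $L$, and it makes the contribution of the region $\nu_q<\epsilon$ uniformly small. Outside that region, Eq. (10) and the resolvent identity show that $b_q\phi_L$ is Lipschitz in the lattice momentum $q$, uniformly in $L$. By the Kolmogorov–Riesz criterion, each $n$-magnon component therefore lies in a compact subset of $L^2$. The bound on $\langle N\rangle$ controls large $n$. Along a subsequence, then, $k_L\to k_*$ and $\phi_L\to\phi$ in norm.

Applied to cell averages of a state with finitely many magnons, $H_L$ converges to $H$. This gives $\limsup E_L(k)\le E(k)$ for each $k$. It also shows that $\phi$ is an eigenvector of $H(k_*)$ with eigenvalue $\lim E_L(k_L)\le\min E$. This proves (i).

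For (ii), take $L$ so large that the lattice value of $I_1$ is below $0.371$. Since $|\langle H_t\rangle|\le2\alpha\sqrt{I_1\langle H_J\rangle}$ and $E_L\le0$, every ground state has $\langle H_J\rangle\le4\alpha^2I_1$. Use the ground state at one momentum as a trial state at another. Because $|c(p)-c(p-q)|^2=2(1-\gamma_q)$, and $q$ may be replaced by $q+Q$,

$$|E_L(k)-E_L(k-q)|\le4\alpha^2I_1\sqrt{2(1-|\gamma_q|)}\le2.1\,\alpha^2\nu_q .$$

So Eq. (11) holds at every $k$ with $\theta=1-2.1\alpha^2$. The compactness argument now applies at fixed $k$ and gives a ground state, together with $E_L(k)\to E(k)$. Equation (12) proves (ii).

The proof of (iii) has three steps. We determine the shape of all low-energy states, verify Eq. (11) at every momentum, and then compute the spin. From here on, $C$ and $c_0$ denote positive constants independent of $g$ and $k$, whose values may change from line to line.

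For a classical amplitude $\beta_q$, let $D_{xy}(\beta)$ be given by Eq. (5) with $b$ replaced by $\beta$. Undoing the Bogoliubov transformation expresses its energy as a sum over bonds $e$:

$$\|\beta\|_\nu^2\equiv\int\nu|\beta|^2=\tfrac14\sum_e|D_e(\beta)|^2 .\tag{13}$$

The amplitude

$$w^c(\zeta)=(u_q\zeta-v_q\bar\zeta)\,e^{-iqc}$$

describes a spin deviation on the single site $c$, namely $a_i=\zeta\delta_{ic}$. Its energy is $|\zeta|^2$.

Take the coherent state $|w^c(g)\rangle$, and give the hole the amplitude $s_{x-c}$, where $s_0=1/\sqrt2$, $s_y=-1/\sqrt8$ for $y\sim0$, and $s=0$ elsewhere. The hopping energy is $-2g^2$, so at every coupling

$$\min_kE(k)\le-g^2 .\tag{14}$$

This state is the analogue of the five-site polaron that Auerbach and Larson found in the large-spin $t$-$J$ model [19]. In the Bloch sum $\psi_x=\sum_ce^{ikc}s_{x-c}|w^c(g)\rangle$, the finitely many cross terms in the norm and energy are $O(g^2e^{-c_0g^2})$. Hence, for large $g$,

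$$E(k)\le-g^2+C\quad\text{for all }k.\tag{15}$$

For the lower bound we represent finitely many modes by coherent states, as Lieb and Thomas did for the Fröhlich polaron [20]. In the Bargmann representation, $\psi_x$ becomes a function $\chi_x(z)$ of independent standard complex Gaussian variables $z_i$, with measure $d\mu$. The operator $b_i^\dagger$ acts as multiplication by $\bar z_i$. Matrix elements of $D_{xy}$ are integrals of $D_{xy}(z)$, and

$$\int|\langle f,z\rangle|^2|\chi_0|^2d\mu=\|b(f)\phi\|^2+\|f\|^2\|\phi\|^2.\tag{16}$$

We need one more property. For finitely many orthonormal modes, integrate $|\chi_0|^2d\mu$ over the phases. The law of the $|z_i|^2$ is then obtained by drawing the occupation numbers $n_i$ from $\phi$, and next drawing Gamma variables of shape $n_i+1$. Given $n_i$, their averages satisfy

$$\overline{(|z_i|^2-n_i)^2}=n_i+2,\qquad\overline{(|z_i|-\sqrt{n_i})^2}\le3.\tag{17}$$

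Let $V$ be the complex span of the functions $d_{xy}/\nu$ with $|x|,|y|\le4$. We allow it to be enlarged by finitely many functions $e^{-iqi}/\nu$. Choose a basis $e_j$ of $V$ that is orthonormal for $\|\cdot\|_\nu$, and set

$$\beta(z)=\sum_j\langle\nu e_j,z\rangle\,e_j,\qquad r_q=b_q\phi-\sum_je_j(q)\,b(\nu e_j)\phi .$$

Then $D_{xy}(\beta)=D_{xy}(z)$ on the included bonds, and $\beta_i=z_i$ on the included sites. Since $\|\nu e_j\|\le1$, Pythagoras' theorem and Eq. (16) give

$$\langle\phi,(H_J+\dim V)\phi\rangle\ge\int\|\beta\|_\nu^2|\chi_0|^2d\mu+\int\nu_q\|r_q\|^2 .\tag{18}$$

Let $\beta^x$ be the same construction centered at $x$. Let $B_x$ be the set of sixteen bonds that touch a neighbor of $x$. With $D_{xy}=D_{xy}(z)$, define

$$\rho_x=\Big|g\chi_x+\tfrac12\sum_{y\sim x}D_{xy}\chi_y\Big|^2+\tfrac14\sum_{\{y,y'\}}|D_{yx}\chi_{y'}-D_{y'x}\chi_y|^2+\tfrac14\sum_{e\notin B_x}|D_e(\beta^x)|^2|\chi_x|^2,\tag{19}$$

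where $\{y,y'\}$ runs over pairs of neighbors of $x$.

By Lagrange's identity, the terms quadratic in $D$ in the first two parts add up to $\frac14\sum_{y\sim x}|D_{xy}|^2\sum_{y'\sim x}|\chi_{y'}|^2$. By translation invariance, this has the same integral as $\frac14\sum_{e\in B_x}|D_e|^2|\chi_x|^2$. The third part supplies the remaining bonds of Eq. (13). Combining this with Eqs. (5) and (18),

$$\langle\phi,[H(k)+g^2+\dim V]\phi\rangle\ge\int\rho_0\,d\mu+\int\nu_q\|r_q\|^2 .\tag{20}$$

The right side is nonnegative. Together with Eq. (15), this proves $E(k)=-g^2+O(1)$.

The squares in Eq. (19) also fix the shape of the cloud. Let $\Delta(z)$ be the $\|\cdot\|_\nu$-distance from $\beta(z)$ to the set $\{w^c(\zeta):|c|\le1,\ |\zeta|=g\}$. We claim that, pointwise in $z$ and with $C$ independent of $V$,

$$\Delta^2|\chi_0|^2\le C\sum_{|x|\le2}\rho_x .\tag{21}$$

By homogeneity we may take $\chi_0=1$. Call the sum on the right $\delta^2$.

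For $x$ even and $y$ odd, $D_{xy}(\beta)=p_x-p_y$ is a potential difference, with $p=a$ on even sites and $p=-\bar a$ on odd sites. Such a potential exists for every field of finite energy, since the sums around plaquettes vanish by continuity. The eight sites with $|x|=2$ are connected by bonds outside $B_0$. By the last term of $\rho_0$, we can therefore choose the additive constant so that $p=O(\delta)$ on them. Subtracting the values of $p$ on the five inner sites gives

$$\Big\|\beta-\sum_{|i|\le1}w^i(h_i)\Big\|_\nu=O(\delta)\tag{22}$$

for suitable numbers $h_i$. In particular, $D_{0y}=h_0+\bar h_y+O(\delta)$ and $D_{2y,y}=\bar h_y+O(\delta)$ for $y\sim0$.

For $x\sim y\sim0$, the other squares give

$$2g+\sum_{y\sim0}D_{0y}\chi_y=O(\delta),\qquad2g\chi_y+\sum_{x\sim y}D_{yx}\chi_x=O(\delta),\qquad D_{0y}\chi_x-D_{xy}=O(\delta).\tag{23}$$

Put $\ell^2=\sum_{e\in B_0}|D_e|^2$. Multiply the first relation by $2g$, and insert the second and then the third. The result is $4g^2-\ell^2=O(\delta(g+\ell))$, so $\ell=2g+O(\delta)$.

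Next let $e$ touch a neighbor $y'\ne y$ of the origin. Then $e\notin B_{2y}$, so $D_e\chi_{2y}=O(\delta)$. Multiplying the third relation at $x=2y$ by $D_e$ gives $D_eD_{2y,y}=O(\delta\ell)$.

Let $h=|h_c|$ be the largest of the $|h_i|$. If $h\ge\delta$, then $\ell=O(h)$, and the choices $e=(2y',y')$ and $e=(0,y')$ give $h_ih_j=O(\delta h)$ for all $i\ne j$. So $h_i=O(\delta)$ for $i\ne c$, which is also true if $h<\delta$. It follows that $\ell=2h+O(\delta)$, and hence $h=g+O(\delta)$. With Eq. (22), this proves Eq. (21).

All the $\rho_x$ have the same integral. Hence every state of finite energy obeys

$$\int\Delta^2|\chi_0|^2d\mu+\int\nu_q\|r_q\|^2\le C\,\langle\phi,[H(k)+g^2+\dim V]\phi\rangle .\tag{24}$$

Equation (24) does not yet determine the spin, since very soft magnons can carry any spin at almost no cost in energy. To exclude them we need Eq. (11). It is automatic at a band minimum. For the other momenta we show that the polaron is much slower than a spin wave:

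$$|E(k+\kappa)-E(k)|\le C|\kappa|/g .\tag{25}$$

The idea is to attach the Bloch phase to the center of the cloud, which seldom moves.

In real space $u$ lives on even sites and $v$ on odd sites. So for $|\zeta|=g$ we have $|w_i^c(\zeta)|^2=g^2\pi_{i-c}$ with a fixed profile $\pi$. Since $\pi_0=(\int u)^2\ge1$ and $\sum_i\pi_i=\int\nu^{-1}$, all other $\pi_i$ are below $0.4$. Let $R=\lfloor\sqrt g\rfloor$. For a hole at $x$ and occupation numbers $n$, define

$$\sigma_c(n)=\max_{|i-c|\le2R}\Big|\frac{n_i}{g^2}-\pi_{i-c}\Big|,\qquad W(x,n)=\min\Big\{1,\ \min_c\Big[\frac{|x-c|}R+4\sigma_c(n)\Big]\Big\}.$$

If $W<1$, the minimizing $c$ satisfies $|x-c|<R$ and $n_c>0.75g^2$, while $n_i<0.65g^2$ on all other sites within $2R$ of $c$. It is therefore unique, and we call it $X(x,n)$. If $W=1$, we put $X=x$.

Each term of $H$ moves the hole by at most one step and changes each $n_i$ by at most one. For large $g$, a hop changes $W$ by at most $2/R$, and a term of $H_J$ changes it by at most $4/g^2$. The center $X$ changes by at most $2R$. It does not change at all if $W<1$ both before and after.

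We need two estimates. First, let $U=\{|i|\le3R+1\}$. In $\langle\phi,H(k)\phi\rangle$, written with Eq. (5), multiply each matrix element by a weight depending on the initial and final values of $(x,n|_U)$. Suppose the weight vanishes when these coincide, is bounded by $\theta_t$ on hops, and is bounded by $\theta_J$ otherwise. Then the weighted sum has modulus at most

$$C(R\theta_t+R^2\theta_J)\,\langle\phi,(H_J+g^2)\phi\rangle .\tag{26}$$

For the hops, split $d_{xy}$ into its components on the sites of $U$ and a remainder. Each piece shifts $n|_U$ by a definite amount. The bound then follows from Eq. (4) and $\sum_{i\in U}|d_{xy}(i)|\le CR$.

For $H_J=\sum\nu_{ij}b_i^\dagger b_j$, only terms with $i$ or $j$ in $U$ contribute. The bound follows from Eq. (4) and $\sum_j|\nu_{ij}|\le2$, which is seen by expanding $\sqrt{1-\gamma^2}$ in powers of $\gamma$. The same splitting of $H_J$ shows that bounded functions of $n|_U$ preserve finiteness of the energy.

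Second, if $\phi$ is supported where $W(0,n)\ge\frac12$, then for large $g$

$$\langle\phi,(H_J+g^2)\phi\rangle\le C\,\langle\phi,[H(k)-E(k)]\phi\rangle .\tag{27}$$

To see this, include the sites $|i|\le2R+1$ in $V$, so that $\dim V\le CR^2\le Cg$. Put

$$\Gamma(\xi)=\min_{|c|\le1}\ \max_{|i-c|\le2R}\big|\xi_i-g\sqrt{\pi_{i-c}}\big|.$$

On the support of $\phi$ we have $\sigma_c\ge\frac1{16}$ for all $|c|\le1$, so $\Gamma(\sqrt n)\ge c_0g$. On the other hand $\Gamma(|z|)\le C\Delta$, because a site amplitude is bounded by $C\|\cdot\|_\nu$. Since $\Gamma$ is Lipschitz, Eq. (17) gives

$$\int\Delta^2|\chi_0|^2d\mu\ge(c_0g^2-CR^2)\|\phi\|^2.$$

Equations (15) and (24) now yield $\langle\phi,(H-E)\phi\rangle\ge c_0g^2\|\phi\|^2$. With $H\ge\frac12H_J-Cg^2$, this proves Eq. (27).

Now take a normalized $\phi$ with spectral support in $[E(k),E(k)+\epsilon]$, where $\epsilon<1$. Put $\Phi_0=1$. For $j=1,\dots,9$, let $\Phi_j(W)$ rise linearly from $0$ at $W=\frac12+\frac j{20}$ to $1$ at $W=\frac12+\frac j{20}+\frac1{40}$, and be constant outside this interval. Define

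$$Y_j=\langle\Phi_j\phi,(H_J+g^2)\Phi_j\phi\rangle,\qquad\text{so that } Y_0\le Cg^2.$$

As in the IMS localization formula [21], the difference

$$\langle\Phi_j\phi,(H-E)\Phi_j\phi\rangle-{\rm Re}\langle\Phi_j^2\phi,(H-E)\phi\rangle$$

is a weighted sum of the above type. Its weight is $-\frac12$ times the squared change of $\Phi_j$. For $R\ge80$ this vanishes unless $\Phi_{j-1}=1$ in both configurations, so we may replace $\phi$ by $\Phi_{j-1}\phi$ in it. Equations (26) and (27) give $Y_j\le CY_{j-1}/R+C\epsilon$, and hence $Y_9\le Cg^2R^{-9}+C\epsilon$.

The amplitudes $e^{i\kappa X(x,n)}\psi_x$ describe a normalized state of momentum $k+\kappa$. Its energy differs from that of $\phi$ by another weighted sum. The weight is at most $2R|\kappa|$, and it vanishes unless $\Phi_9=1$ in both configurations. By Eq. (26),

$$E(k+\kappa)\le E(k)+\epsilon+C|\kappa|R^3Y_9.$$

Letting $\epsilon\to0$, and then exchanging the two momenta, proves Eq. (25).

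Since $\nu_q\ge c_0\,{\rm dist}(q,\{0,Q\})$ and $E(k+Q)=E(k)$, Eq. (11) holds with $\theta=\frac12$ at every $k$ when $g$ is large.

We can now compute the spin of any normalized ground state $\phi$ of $H(k)$. Take $V$ without added sites. It is then a fixed finite-dimensional space, and its basis functions are bounded by $C\nu^{-1/2}$ and so lie in $L^2$.

The space $V$ contains $w^c(\zeta)$ for $|c|\le1$. Indeed, a field that is $\nu$-orthogonal to $V$ has $D_e=0$ on the bonds touching $c$, so it is $\nu$-orthogonal to $w^c(\zeta)$ by Eq. (13). Also, $d_{xy}/\nu$ lives on the sublattice of $y$. Thus $V$ has an $L^2$-orthonormal basis $f_l$ with definite sublattice signs $\eta_l$.

Equations (15) and (24), and Eq. (12) respectively, give

$$\int\Delta^2|\chi_0|^2d\mu+\int\nu_q\|r_q\|^2\le C,\qquad\|r_q\|^2\le Cg^2/\nu_q .$$

Use the second bound where $\nu_q<1/g$ and the first elsewhere. This yields

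$$\int\|r_q\|^2\le Cg,\qquad\Big\|\int\bar f_l\,r_q\Big\|\le Cg\!\int_{\nu<1/g}\!\nu^{-1}+C\Big(\int_{\nu\ge1/g}\!\nu^{-2}\Big)^{1/2}\le C\sqrt{\ln g}.\tag{28}$$

The first inequality bounds the mean number of magnons outside $V$ by $Cg$. The operator $\Lambda_V=\sum_l\eta_lb^\dagger(f_l)b(f_l)$ commutes with $\Lambda$, and their difference is bounded in modulus by that number. Hence $\langle|\Lambda-\Lambda_V|\rangle\le Cg$.

By Eq. (16), the second inequality shows that $\langle f_l,z\rangle-\langle f_l,\beta\rangle$ has mean square $O(\ln g)$ in the measure $|\chi_0|^2d\mu$. Let $w$ be the amplitude $w^c(\zeta)$ that attains the distance $\Delta$. All norms on $V$ are equivalent, so $\langle f_l,\beta-w\rangle$ has mean square $O(1)$. Moreover,

$$\sum_l\eta_l|\langle f_l,w\rangle|^2=\sum_i\eta_i|w_i|^2=\eta_c\,g^2\int(u^2-v^2)=\pm g^2 .$$

Thus the modulus of $\sum_l\eta_l|\langle f_l,z\rangle|^2$ differs from $g^2$ by $O(g\sqrt{\ln g})$ in mean absolute value. By Eq. (17) and $\langle N\rangle\le Cg^2$, replacing $|\langle f_l,z\rangle|^2$ by the occupation numbers costs only $O(g)$. We conclude that

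$$\big\langle\,\big|\,|S^z|-g^2\big|\,\big\rangle\le Cg\sqrt{\ln g}.\tag{29}$$

Since $|S^z|$ is conserved, Eq. (29) applies to each of its eigenvectors in the ground-state space. For large $g$, none of them has $|S^z|=\frac12$. All are therefore orthogonal to $|0\rangle$, and $Z(k)=0$.

It remains to show that the weight is not recovered by restricting to $|S^z|=\frac12$, as is done on clusters. Choose a state with finitely many magnons, definite $|S^z|=m+\frac12$, and energy close to $E(k)$. Write it as $\phi_++\phi_-$, with $\Lambda=m$ and $\Lambda=-m-1$ respectively. Let $f_{\rm e}$ and $f_{\rm o}$ be the normalized indicator functions of the even and odd sites of a large square. The state

$$(m!)^{-1/2}\big[b^\dagger(f_{\rm o})^m\phi_++b^\dagger(f_{\rm e})^m\phi_-\big]$$

has $|S^z|=\frac12$.

As the square grows, both functions tend weakly to zero, their magnon energy tends to zero, and unit translations exchange them up to a vanishing error. The norm and energy of the new state therefore tend to those of the old one. So the spectrum in this sector also begins at $E(k)$.

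Consequently the lowest energies of this sector on $L\times L$ lattices have upper limit at most $E(k)$. As in the proof of (i), any nonzero weak limit of the corresponding states would be a ground state of $H(k)$ with $|S^z|=\frac12$. There is no such state, so their overlaps with $|0\rangle$ tend to zero. This completes the proof of (iii).

Finally, we explain why the usual approximations miss this regime. The intermediate-coupling theory [13,14] minimizes

$$\int\nu\lambda^2-2\alpha\,e^{-\int\lambda^2}\int\lambda_qM_q(k)$$

over real displacements $\lambda_q$. By Eq. (8), this is at least $-\alpha\sqrt{2I_0/e}$, which exceeds $-1.88\,t$ in ordinary units. The SCBA iterates

$$G_k(\omega)^{-1}=\omega-\alpha^2\int M_q(k)^2G_{k-q}(\omega-\nu_q).$$

For $\omega<-2\alpha\sqrt{I_0}$ the iteration preserves the bound $|G|\le1/(\alpha\sqrt{I_0})$, so there is no pole below $-4.4\,t$.

By Eq. (14), the true minimum is at most $-t^2/2J$. It lies below the first bound for $J/t<0.26$ and below the second for $J/t<0.11$. Whatever its infrared defects, the intermediate-coupling state thus fails already at short distances. Its cloud follows every hop, whereas the true hole moves rapidly over five sites inside an almost static cloud.

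Statement (iii) has definite limits. It concerns Eq. (1), which allows many bosons on one site, and it does not conflict with Refs. [6–9]. The $t$-$J$ model forbids such occupation, and its high-spin state at very small $J$ is the extended Nagaoka polaron [22]. Nor does (iii) exclude a sharp peak above the threshold $E(k)$, which the SCBA may still describe. We have not evaluated $g_0$, and our estimates would make it large. The interval between the two proven regimes, which includes $J/t\simeq0.4$, remains undecided.

In conclusion, the spin polaron of Eq. (1) has a normalizable ground state at every coupling, so there is no infrared catastrophe at the bottom of the band. Its weight there is finite for $J/t\ge1.36$, which covers the whole range in which Ref. [13] found the intermediate-coupling theory adequate. At small enough $J/t$ the ground state acquires a large spin, and the weight is exactly zero throughout the Brillouin zone.

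---

[1] S. Schmitt-Rink, C. M. Varma, and A. E. Ruckenstein, Phys. Rev. Lett. **60**, 2793 (1988).

[2] C. L. Kane, P. A. Lee, and N. Read, Phys. Rev. B **39**, 6880 (1989).

[3] T. D. Lee, F. E. Low, and D. Pines, Phys. Rev. **90**, 297 (1953).

[4] P. W. Anderson, Phys. Rev. Lett. **64**, 1839 (1990).

[5] D. N. Sheng, Y. C. Chen, and Z. Y. Weng, Phys. Rev. Lett. **77**, 5102 (1996).

[6] M. Brunner, F. F. Assaad, and A. Muramatsu, Phys. Rev. B **62**, 15480 (2000).

[7] A. S. Mishchenko, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. B **64**, 033101 (2001).

[8] J. Bonča, S. Maekawa, and T. Tohyama, Phys. Rev. B **76**, 035121 (2007).

[9] W. Apel, H.-U. Everts, and U. Körner, arXiv:cond-mat/0208554.

[10] G. Martínez and P. Horsch, Phys. Rev. B **44**, 317 (1991).

[11] A. Ramšak and P. Horsch, Phys. Rev. B **57**, 4308 (1998).

[12] N. G. Diamantis and E. Manousakis, New J. Phys. **23**, 123005 (2021).

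[13] M.-F. Yang, *Intermediate-Coupling Theory for the Spectral Weight of Spin Polaron*, arXiv preprint (July 1996).

[14] H. Barentzen, Phys. Rev. B **53**, 5598 (1996).

[15] P. W. Anderson, Phys. Rev. **86**, 694 (1952); E. Manousakis, Rev. Mod. Phys. **63**, 1 (1991).

[16] F. Spitzer, *Principles of Random Walk*, 2nd ed. (Springer, 1976), Sec. 15.

[17] J. Fröhlich, Ann. Inst. H. Poincaré A **19**, 1 (1973); Fortschr. Phys. **22**, 159 (1974).

[18] M. Griesemer, E. H. Lieb, and M. Loss, Invent. Math. **145**, 557 (2001).

[19] A. Auerbach and B. E. Larson, Phys. Rev. Lett. **66**, 2262 (1991).

[20] E. H. Lieb and L. E. Thomas, Commun. Math. Phys. **183**, 511 (1997).

[21] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

[22] S. R. White and I. Affleck, Phys. Rev. B **64**, 024411 (2001).
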